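# Common preperiodic points and small points of random polynomials: exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ang and Yap proved that, for $d\ge6$, the average number of common preperiodic points of two monic rational polynomials of degree $d$ and height at most $X$ tends to zero. We prove that this average is asymptotic to $\frac{\pi^4}{144}X^{-4}$ for every $d\ge3$, and is $X^{-4+o(1)}$ for $d=2$. We also answer their question on the essential minimum of $\hat h_f+\hat h_g$ for generic pairs of large degree. The constant, which they placed between $0.693\ldots$ and $0.885\ldots$, exists and equals $0.7767\ldots$

## 1. Introduction

Fix $d\ge2$. Let $N=N(X)=\frac{12}{\pi^2}X^2+O(X\log X)$ be the number of rationals of height $H\le X$. Let $\mathcal P(X)$ be the set of monic polynomials of degree $d$ whose coefficients are such rationals. Let $\mathcal P_c(X)$ be the subset with vanishing $z^{d-1}$ coefficient. Put
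$$\mathcal S(X)=\{(f,g)\in\mathcal P_c(X)\times\mathcal P(X):f\ne g\}.$$
Write $\operatorname{Prep}(f)\subset\overline{\mathbb Q}$ for the set of finite preperiodic points, $\hat h_f$ for the canonical height, and $h(f)$ for the logarithmic height of the coefficient vector. We study
$$C(f,g)=|\operatorname{Prep}(f)\cap\operatorname{Prep}(g)|,\qquad A_d(X)=\frac1{|\mathcal S(X)|}\sum_{(f,g)\in\mathcal S(X)}C(f,g),$$
and the essential minimum
$$\ell(f,g)=\sup_{Z\text{ finite}}\ \inf_{x\in\overline{\mathbb Q}\setminus Z}\big(\hat h_f(x)+\hat h_g(x)\big).$$

### Previous results

Ang and Yap [AY] proved that $A_d(X)\to0$ for $d\ge6$. They also showed, for every $d$, that $C(f,g)=0$ outside a proportion $O(X^{-1+\varepsilon})$ of pairs.

Gong and Yap [GY] have since proved the conjecture of DeMarco, Krieger and Ye [DKY] for polynomials (see also [JY]). Thus $C(f,g)$ is bounded in terms of $d$. Together these results give
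$$A_d(X)\ll X^{-1+\varepsilon}\qquad(d\ge2),$$
which is the best previous bound I know of. The related problem of counting the *rational* preperiodic points of *one* polynomial was studied by Le Boudec and Mavraki [LM] and settled by Lee [Le].

For the essential minimum, Ang and Yap proved that for large $d$ and almost all pairs,
$$0.69314\ldots-\delta\le\frac{d\,\ell(f,g)}{h(f)+h(g)}\le0.88532\ldots+\delta.$$
They asked for the exact asymptotic, "if it exists at all".

### New results

**Theorem A.** *Let $\varepsilon>0$. For every $d\ge3$,*
$$A_d(X)=N(X)^{-2}+O_{d,\varepsilon}\big(X^{-\max(5,\,d+1)+\varepsilon}\big)=\frac{\pi^4}{144}X^{-4}+O_{d,\varepsilon}(X^{-5+\varepsilon}).$$
*For $d=2$ this formula fails, and $X^{-4}\log X\ll A_2(X)\ll_\varepsilon X^{-4+\varepsilon}$.*

The exponent $5$ in the second formula is optimal, because $A_d$ is constant between consecutive integers. The main term comes from the pairs with $f(0)=g(0)=0$. For $d=2$ we determine the exponent but not an asymptotic formula.

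To state the second theorem, put
$$\Psi(s)=\tfrac34s^2-\tfrac12s^2\log s,\qquad \Phi(s)=s-\tfrac12s^2\log s+\tfrac12(2-s)^2\log(1-\tfrac s2).$$
Let $(\kappa,\sigma,c_*)=(0.411\ldots,\,0.844\ldots,\,0.7767\ldots)$ be the solution, constructed in §7.1, of
$$\Psi'(\kappa)=\Phi'(\sigma)=\frac{\Phi(\sigma)-\Psi(\kappa)}{\sigma-\kappa}=c_*.\tag{1}$$

**Theorem B.** *For every $d\ge3$ there is $a>0$ such that all but a proportion $O_d(X^{-a})$ of the pairs in $\mathcal P_c(X)\times\mathcal P(X)$ satisfy*
$$\frac{d\,\ell(f,g)}{h(f)+h(g)}=c_*+O\Big(\frac{\log d}{d}\Big),$$
*with an absolute implied constant.*

Neither proof uses [GY].

**Sources of ideas.** Theorem A combines a sieve with the determinant method on graphs of iterates. Lee [Le] applies the determinant method to such a graph for $z^2+c$. In Theorem B, the local picture at a typical prime comes from [AY]. The use of an energy constraint with Lagrange multipliers is in the spirit of [OSS], and the duality viewpoint is that of [Ba] and [BMQS]. Proposition 8 is an arithmetic analogue of the deformation arguments of Ein–Lazarsfeld [EL] and Xu [Xu].

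## 2. Preliminaries

Throughout, $X$ is large, $L=\log X$, $h$ is the absolute logarithmic height, and $v$ runs over the places of $\mathbb Q$. We write $f^m$ for the $m$-th iterate. In §§2–6, implied constants may depend on $d$ and $\varepsilon$, and the arbitrarily small number $\varepsilon$ may change from line to line.

For $g=z^d+\sum b_jz^j\in\mathcal P(X)$, put
$$R_v(g)=c_v\max\big(1,\max_j|b_j|_v^{1/(d-j)}\big),\qquad c_\infty=3,\quad c_p=1.$$
Points with $|z|_v>R_v(g)$ escape to infinity, and $\sum_v\log R_v(g)\ll L$. Hence, if $x\in\operatorname{Prep}(g)$, every conjugate $y$ of every iterate of $x$ satisfies
$$|y|_v\le R_v(g)\ \text{ for all }v,\qquad h(y)\ll L.\tag{2}$$

Let $\mu_{g,v}$ be the equilibrium measure and let $G_{g,v}(z)=\int\log|z-y|_v\,d\mu_{g,v}(y)$ be the Green function [BR]. It is nonnegative, vanishes on the support of $\mu_{g,v}$, and satisfies $G_{g,v}\circ g=dG_{g,v}$. Since the filled Julia set lies in $|z|_v\le R_v(g)$,
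$$-\log R_v(g)\le G_{g,v}(z)-\log^+|z|_v\le2\log R_v(g).\tag{3}$$

We use three known theorems.

**(T1) The energy pairing.** Put $\langle f,g\rangle=\sum_v\int G_{g,v}\,d\mu_{f,v}$. This pairing is symmetric, and its square root satisfies the triangle inequality [FRL, Fi]. If $f,g\in\mathcal P(X)$ are distinct, then $n=C(f,g)$ is finite. If moreover $n\ge2$, then $\langle f,g\rangle\ll_d L\,(\log n)/n$ [AY, §§1, 3.3].

**(T2) The determinant method** (Heath-Brown [HB], Broberg [Br, Theorem 1]; see also [Sa]). Let $V\subset\mathbb P^M_{\mathbb Q}$ be geometrically integral, of dimension $r\ge1$ and degree $\delta$. Its rational points of height at most $Y$ lie on $O(Y^{(r+1)/\delta^{1/r}+\varepsilon})$ hypersurfaces over $\mathbb Q$ of degree $O(1)$, none containing $V$. The constants depend only on $M,\delta,\varepsilon$.

**(T3) Ballaÿ's theorem** [Ba]. The essential minimum of a semipositive adelic divisor with big underlying divisor equals its asymptotic maximal slope. We need the following case. Let $(\psi_v)$ be a semipositive adelic Green function for $2[\infty]$ on $\mathbb P^1_{\mathbb Q}$, and let $\tau$ be less than the essential minimum of its height. Then there are $n\ge1$ and $0\ne F\in\mathbb Q[z]$ with
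$$\deg F\le2n,\qquad \log|F|_p\le n\psi_p\ \text{ for all }p,\qquad \log|F|_\infty\le n(\psi_\infty-\tau).$$

We also use three elementary facts. Let $s\le X^{O(1)}$ be a positive integer, and let $\operatorname{rad}_s(q)$ be the product of the primes dividing $q$ but not $s$.

* **(E1)** We have $O(1)^{\omega(s)}\ll X^\varepsilon$. Only $O(X^\varepsilon)$ positive integers up to $X^{O(1)}$ are composed of primes dividing $s$. These are the divisor bound and Rankin's trick.
* **(E2)** For fixed $k$, $\sum_{q_1,\dots,q_k\le X}1/\operatorname{rad}_s(q_1\cdots q_k)\ll X^\varepsilon$. Indeed, by (E1) each value of $\operatorname{rad}_s$ occurs $O(X^\varepsilon)$ times.
* **(E3)** Let $r_v>0$, with $r_v=1$ for almost all $v$. A set of rationals whose differences satisfy $|a-a'|_v\le r_v$ for all $v$ has at most $1+\prod_vr_v$ elements.

## 3. Reduction to points of bounded degree

**Lemma 1.** *Let $f\ne g$ lie in $\mathcal P(X)$, and let $c$ be the leading coefficient of $f-g$. For every $m\ge2$,*
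$$h(d^{m-1}c)\le d^m\langle f,g\rangle+\log2+O_d(md^{-m}L).$$

*Proof.* Put $D=d^m$ and $e=d^{m-2}$, and write $\deg(f-g)=d-k$. By induction on $m$, the leading term of $f^m-g^m$ is $d^{m-1}c\,z^{D-k}$.

For $0\le a\le e$ with base-$d$ digits $a_i$, put $f_{[a]}=\prod_i(f^{m+i})^{a_i}$. This is a monic polynomial of degree $a$ in $f^m$. Define $g_{[a]}$ in the same way, and set
$$F=\sum_{a=0}^e(-1)^{e-a}\binom ea f_{[a]}\,g_{[e-a]}.$$
Then $F-(f^m-g^m)^e$ has degree at most $(e-1)D<e(D-k)$. So $F$ has leading coefficient $(d^{m-1}c)^e$. Factoring $F$ and using $G_{f,v}\ge0$ gives
$$\int\log|F|_v\,d\mu_{f,v}\ge e\log|d^{m-1}c|_v.$$
The digit sums are at most $dm$. By (3), on the support of $\mu_{f,v}$ we therefore have
$$\log|F|_v\le eD\,G_{g,v}+dm\log\big(R_v(f)R_v(g)\big)+e\log^+|2|_v.$$
The right side is nonnegative, so its integral bounds $e\log^+|d^{m-1}c|_v$. Sum over $v$ and divide by $e$. ∎

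**Proposition 2.** *For every $\varepsilon>0$ there is $B=B(d,\varepsilon)$ such that the pairs with $C(f,g)>B$ contribute $O(X^{2d-2+\varepsilon})$ to $\sum_{\mathcal S(X)}C(f,g)$.*

*Proof.* First take the least $m$ with $d^m\ge L^2$. Since $h(d^{m-1}c)+h(d^{m+3}c)\ge4\log d$, one of these two heights is at least $2\log2$. Lemma 1, applied with $m$ or $m+4$, gives $\langle f,g\rangle\gg L^{-2}$. By (T1), every pair has $C(f,g)\ll L^4$.

Now fix $f$, and let $\mathcal G$ be the set of $g\neq f$ with $C(f,g)>B$. By (T1), distinct $g,g'\in\mathcal G$ satisfy $\langle g,g'\rangle\ll_d L(\log B)/B$. Apply Lemma 1 to $g,g'$, choosing first $m$ and then $B$ large in terms of $d$ and $\varepsilon$. It shows that the leading coefficient of $g-g'$ has height $H\ll X^{\varepsilon/(2d)}$.

Thus, among the members of $\mathcal G$ with given coefficients above index $j$, the $j$-th coefficient takes $O(X^{\varepsilon/d})$ values. Hence $|\mathcal G|\ll X^\varepsilon$. There are $O(X^{2d-2})$ choices of $f$. ∎

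Fix such a $B$. Call $x$ *admissible* if $\deg x\le B$ and $x$ is preperiodic for some member of $\mathcal P(X)$. Then $h(x)\ll L$. Let $P(x)$ and $P_c(x)$ be the numbers of polynomials in $\mathcal P(X)$ and $\mathcal P_c(X)$ for which $x$ is preperiodic.

The set of common preperiodic points of a pair is Galois stable. So Proposition 2 gives
$$\sum_{\mathcal S(X)}C(f,g)=P_c(0)\big(P(0)-1\big)+O\Big(X^{2d-2+\varepsilon}+\sum_{x\ne0}P_c(x)P(x)\Big).\tag{4}$$
Here and in §6, sums over $x$ run over admissible points.

## 4. Two applications of the determinant method

**Lemma 3.** *Let $F:\mathbb P^k\to\mathbb P^n$ be given by rational forms of degree $D\geq1$ with no common zero over $\overline{\mathbb Q}$. The number of $\xi\in\mathbb P^k(\mathbb Q)$ with $H(\xi)\le Y$ and $H(F(\xi))\le Y$ is $O_{k,n,D}(Y^{k(k+3)/D})$.*

*Proof.* In the Segre embedding, the graph of $F$ is a copy of $\mathbb P^k$ with hyperplane class $\mathcal O(D+1)$. Each of its $r$-dimensional subvarieties therefore has degree at least $(D+1)^r$. The points being counted have height at most $Y^2$ on the graph.

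Consider a geometrically integral $r$-dimensional subvariety of bounded degree. By (T2) and Bézout's theorem, our points on it lie on $O(Y^{2(r+1)/D})$ subvarieties of smaller dimension and bounded degree. If a subvariety is irreducible over $\mathbb Q$ but not geometrically irreducible, replace it by the intersection of its geometric components, which contains all its rational points. Now descend from $r=k$ to $r=0$, noting that $\sum_{r=1}^k2(r+1)=k(k+3)$. ∎

**Lemma 4.**

*(a) Each $f\in\mathcal P(X)$ has $O(X^\varepsilon)$ preperiodic points of degree at most $B$.*

*(b) Let $x$ be admissible of degree $n$, and let $1\le k\le\min(n,d)$. Given $b_k,\dots,b_{d-1}$, there are $O(X^\varepsilon)$ polynomials $g=z^d+\sum b_jz^j\in\mathcal P(X)$ with $x\in\operatorname{Prep}(g)$. In particular,*
$$P(x)\ll X^{2\max(d-n,0)+\varepsilon}.$$

*Proof.* (a) Fix $n\le B$. The iterate $f^m$ induces an endomorphism of $\operatorname{Sym}^n\mathbb P^1=\mathbb P^n$, given by forms of degree $d^m$. The Galois orbit of a preperiodic point of degree $n$ is a rational point of this space. By (2), this point and its image have height $X^{O(1)}$, with exponent independent of $m$. Apply Lemma 3 with $m$ large and fixed.

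(b) Regard $b=(b_0,\dots,b_{k-1})$ as variables and put $u(z)=\sum_{j<k}b_jz^j$. For $m\ge2$, the polynomial $g^m(x)$ has degree $D=d^{m-1}$ in $b$. By induction on $m$, its top homogeneous part is
$$u(x)^D\quad\text{if }k<d,\qquad\big(u(x)^{d-1}(u(x)+b_{d-1})\big)^{D/d}\quad\text{if }k=d.$$

We claim that these forms, as $x$ runs over its conjugates, have no common zero $b\ne0$ over $\overline{\mathbb Q}$. If $k<d$ or $b_{d-1}=0$, a common zero gives $u$ at least $n\ge k$ roots, so $u=0$.

Otherwise scale so that $b_{d-1}=1$. Then $u$ takes values in $\{0,-1\}$ at all conjugates of $x$, and so does every Galois conjugate of $u$. The average $\bar u$ of these conjugates is a monic rational polynomial of degree $d-1$ with $\bar u(x)\in\mathbb Q$. This contradicts $n\ge d$ and proves the claim.

Write $g^m(x)=\sum_{i<n}F_i(b)x^i$ with $F_i\in\mathbb Q[b]$. By the claim, $(1:F_0:\dots:F_{n-1})$ extends to a morphism $\mathbb P^k\to\mathbb P^n$ given by forms of degree $D$. If $x\in\operatorname{Prep}(g)$, then (2) and Cramer's rule show that $(1:b)$ and its image have height $X^{O(1)}$, with exponent independent of $m$. Apply Lemma 3 again. ∎

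## 5. A sieve for a fixed point

For algebraic $x$, let $\|x\|_v$ be the maximum of $1$ and the $v$-adic absolute values of the conjugates of $x$. Let $w(x)$ be the least positive integer such that $w(x)x$ is integral. Its $p$-part is the least power of $p$ that is at least $\|x\|_p$. Put $W(x)=w(x)\|x\|_\infty$. For rational $x$ we have $W(x)=H(x)$.

**Lemma 5.** *Let $d\ge3$ and let $x\ne0$ be admissible. Let $\mathcal F$ be $\mathcal P(X)$, with $e=1$, or $\mathcal P_c(X)$, with $e=2$. If $x\in\mathbb Q$, we also allow $\mathcal F$ to be the subset of either family with constant term $x$. Let $J$ be the set of indices of the free coefficients. Then*
$$\#\{g\in\mathcal F:x\in\operatorname{Prep}(g)\}\ll\frac{X^{|J|+\varepsilon}}{W(x^e)}.$$
*In the exceptional case where $e=1$ and $x^{d-1}=-1$, the bound is to be multiplied by $X$.*

*Proof.* Fix the reduced denominators $q_j$ of the coefficients $b_j$, $j\in J$. They determine every $R_p=R_p(g)$. We may assume that some $g$ with these denominators is counted. We first restrict the class of $(b_j)$ in the finite group
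$$\Gamma=\prod_{j\in J}q_j^{-1}\mathbb Z/\mathbb Z.$$

*Step 1: primes dividing $w(x)$.* Choose a conjugate $y\in\mathbb C_p$ with $|y|_p=\rho=\|x\|_p>1$. Then $\rho\le R_p$. Put $\tau=\max(R_p,\rho^{d-e})$. Since $j\le d-e$ for all $j\in J$, the homomorphism
$$\Gamma\to\mathbb C_p/\{|z|_p\le\tau\},\qquad(b_j)\mapsto\sum_{j\in J}b_jy^j$$
is well defined. The condition $|g(y)|_p\le R_p$ confines $(b_j)$ to one coset of its kernel.

Choose $j$ with $|b_j|_p=R_p^{d-j}$. This index lies in $J$, since a prescribed constant term has size $\rho<R_p^d$. We have
$$|q_j^{-1}y^j|_p=R_p^{d-j}\rho^j\ge\max(R_p\rho^{d-1},\rho^d)\ge\rho^e\tau.$$
So the index of the kernel is a power of $p$ that is at least $\rho^e$. It is therefore at least the $p$-part of $w(x^e)$.

*Step 2: primes at which $x$ is a unit.* In the non-exceptional case, let $s$ be the product of the primes above which $x$, or $x^{d-1}+1$ when $e=1$, fails to be a unit. In the exceptional case $x$ is a root of unity, and we take $s=q_{d-1}$. In both cases $s\le X^{O(1)}$.

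Let $p$ divide $\prod q_j$ but not $s$. Embed $x$ in $\mathbb C_p$, and put $M=\max_j|b_j|_p\ge p$.

If $|b_{d-1}|_p<M$, then $|g(x)|_p\le R_p<M$. If $|b_{d-1}|_p=M$, then $R_p=M$, and
$$|g(x)|_p<M\quad\text{or}\quad|g(x)+b_{d-1}|_p<M,$$
since otherwise $|g^2(x)|_p=M^d>R_p$.

Each of these conditions is affine-linear in the $b_j$, with unit coefficients $x^j$ or $x^{d-1}+1$. As in Step 1, it confines $(b_j)$ to a coset of the kernel of a nonzero homomorphism $\Gamma\to\mathbb C_p/\{|z|_p<M\}$. That kernel has index a positive power of $p$.

The subgroups obtained at different primes have coprime indices. By (E1), the number of permitted classes is therefore
$$\ll\frac{X^\varepsilon\prod q_j}{w(x^e)\operatorname{rad}_s(\prod q_j)}.\tag{5}$$

*Step 3: the archimedean place.* Within one class, $b_j$ has at most $3X/q_j$ values. We claim that each class contains $O\big(\rho^{-e}\prod_j(X/q_j)\big)$ of the polynomials being counted, where now $\rho=\|x\|_\infty$. This is clear if $\rho\le9$.

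Suppose $\rho>9$. Choose $j\in J$ maximizing $R=(X/q_j)^{1/(d-j)}$. From $\rho\le R_\infty(g)\le3\max(R,\rho^{1/d})$ we get $\rho\le R_\infty(g)\le3R$. Fix the other coefficients, and apply $|g(y)|\le3R$ to a conjugate with $|y|=\rho$. This leaves $O(1+R\rho^{-j})$ values of $b_j$. Since $d-j\ge e$, $d-1\ge e$ and $R\gg\rho$,
$$1+R\rho^{-j}\ll R^{d-j}\rho^{-e}=(X/q_j)\rho^{-e}.$$
This proves the claim.

Multiply by (5) and sum over the denominators using (E2). In the exceptional case, sum over $q_{d-1}$ trivially, which costs a factor $X$. ∎

## 6. Proof of Theorem A

### 6.1. Degree at least three

If $0$ is preperiodic, then either the constant term vanishes or it is a nonzero rational preperiodic point. Over rationals of height at most $X$, we have $\sum H(x)^{-2}\ll L$ and $\sum H(x)^{-1}\ll X$. The only rational number that can be exceptional is $-1$. So Lemma 5 gives
$$P_c(0)=N^{d-2}+O(X^{d-2+\varepsilon}),\qquad P(0)=N^{d-1}+O(X^{d+\varepsilon}).$$
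Hence
$$P_c(0)\big(P(0)-1\big)=N^{2d-3}+O(X^{3d-4+\varepsilon}).\tag{6}$$

For $f=z^d+\sum a_jz^j\in\mathcal P_c(X)$, let $r(f)$ be the product of the primes that divide the denominator of $a_0$ and no other denominator. At such a prime, $|x|_p\le1$ implies $|f(x)|_p=|a_0|_p>R_p(f)$. So $W(x)\ge r(f)$ for every $x\in\operatorname{Prep}(f)$. By (E2), $\sum_f1/r(f)\ll X^{2d-3+\varepsilon}$.

Lemmas 4(a) and 5 now give
$$\sum_{x\ne0}P_c(x)P(x)\ll X^{2d+\varepsilon}+\sum_f\frac{X^{d+\varepsilon}}{r(f)}\ll X^{3d-3+\varepsilon}.\tag{7}$$
The first term accounts for the roots of $x^{d-1}=-1$.

Insert (6) and (7) in (4), and divide by $|\mathcal S(X)|=N^{2d-1}-N^{d-1}$. We obtain $A_d(X)=N^{-2}+O(X^{-d-1+\varepsilon})$. This proves Theorem A for $d\ge4$.

### 6.2. Degree three

We must improve (7) to $O(X^{5+\varepsilon})$. By Lemma 5, rational $x$ contribute $\ll X^{5+\varepsilon}\sum H(x)^{-3}\ll X^{5+\varepsilon}$. By Lemma 4, points of degree at least $3$ contribute $O(X^{4+\varepsilon})$, and quadratic points have $P(x)\ll X^{2+\varepsilon}$. It therefore suffices to prove
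$$\sum_{\deg x=2}P_c(x)\ll X^{26/9+\varepsilon}.\tag{8}$$

Let $x$ be a quadratic preperiodic point of $f=z^3+a_1z+a_0$, with conjugate $x'$, trace $t$ and norm $\nu$. Write the denominators of $a_1$ and $a_0$ as $q_1=\prod p^{\alpha_p}$ and $q_0=\prod p^{\beta_p}$.

If $p\mid q_0$ and $p\nmid q_1$, then (2) forces $|x|_p=p^{\beta_p/3}$. Since $x$ is quadratic, $3\mid\beta_p$. So, given $a_1$, there are $O(X^{1/3+\varepsilon})$ choices of $q_0$. Fix $a_1$ and $q_0$.

We have $R_p=\max(p^{\alpha_p/2},p^{\beta_p/3})$ and $R_\infty\le3(X/q_1)^{1/2}(X/q_0)^{1/3}$. The $p$-adic absolute value of a nonzero rational is an integral power of $p$. Hence, by (E3), the number of possible $t$ is
$$\ll X^{1/3}(X/q_1)^{1/2}\prod p^{\lfloor\alpha_p/2\rfloor}.$$

Fix $t$ as well, and consider the identity
$$(f(x)-f(x'))^2=(t^2-4\nu)(t^2+a_1-\nu)^2.$$
At each place, it puts $\nu$ within $O(R_v^{2/3})$ of $t^2/4$ or of $t^2+a_1$. The constant is $1$ at odd primes, and $\nu$ is integral at primes not dividing $q_0q_1$. By (E1) and (E3), the number of possible $\nu$ is
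$$\ll X^{2/9+\varepsilon}(X/q_1)^{1/3}\prod p^{\lfloor\alpha_p/3\rfloor}.$$

Given $x$ and $a_1$, Lemma 4(b) leaves $O(X^\varepsilon)$ values of $a_0$. Finally, $\lfloor\alpha/2\rfloor+\lfloor\alpha/3\rfloor\le\alpha-1$ for $\alpha\ge1$. The left side of (8) is thus
$$\ll X^{8/9+\varepsilon}\sum_{a_1}\frac X{q_1}\cdot\frac{q_1}{\operatorname{rad}(q_1)}\ll X^{26/9+\varepsilon},$$
by (E2). This proves Theorem A for $d=3$.

### 6.3. Degree two

Here $|\mathcal S(X)|\asymp X^6$.

*Lower bound.* Take rationals $x,y$ with $H(x)\le X^{1/3}$ and $H(y)\le X/(3H(x))$. The polynomials
$$f=z^2+x-x^2,\qquad g=z+(z-x)(z-y)$$
lie in $\mathcal P_c(X)$ and $\mathcal P(X)$, both fix $x$, and are distinct unless $y=1-x$. The triple $(f,g,x)$ determines $(x,y)$. Therefore
$$\sum_{\mathcal S(X)}C(f,g)\gg\sum_{H(x)\le X^{1/3}}\frac{X^2}{H(x)^2}\gg X^2L.$$

*Upper bound.* By Lemma 4, irrational $x$ contribute $O(X^{2+\varepsilon})$ to (4). For rational $x$, the same lemma gives $P_c(x)\ll X^\varepsilon$ and $P(x)\ll X^{2+\varepsilon}$. By (2), $P_c(x)=0$ unless $H(x)\le3\sqrt X$. So it suffices to prove
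$$P(x)\ll X^{2+\varepsilon}H(x)^{-2}\qquad\big(x\in\mathbb Q\setminus\{0,-1\},\ H(x)\le3\sqrt X\big).\tag{9}$$

Let $x$ be preperiodic for $g=z^2+bz+c$. Put $U_v=\max(1,|b|_v)$ and $V_v=\max(1,|c|_v)$, rounded up to powers of $2$ when $v=\infty$. Then $\prod U_v\le 2X$ and $\prod V_v\le2X$. In the local estimates below, the implied constants are $1$ at finite places.

With $y=g(x)$, we have $|y(y+b)|_v=|g(y)-c|_v\ll\max(U_v,V_v)$. If $U_v>V_v$, one of the two factors has size $\gg U_v$. So in all cases $\min(|y|_v,|y+b|_v)\ll V_v$. Subtracting $c$ gives
$$\min\big(|x^2+xb|_v,\ |x^2+(x+1)b|_v\big)\ll V_v.\tag{10}$$
In particular, $U_p\le V_p$ whenever $x$ and $x+1$ are $p$-adic units. By (E1), the family $(V_v)$ leaves $O(X^\varepsilon)$ choices for $(U_v)$. Fix both families.

Let $\Sigma$ consist of the primes with $|x|_p>1$, together with $\infty$ if $|x|\ge2$. Then $\prod_\Sigma|x|_v\asymp H(x)$. For $v\in\Sigma$, (10) confines $b$ to at most two discs of radius
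$$\ll\min(U_v,V_v/|x|_v)\ll U_vV_v|x|_v^{-2}.$$
The last step holds because (2) gives $|x|_v\ll U_v$ or $|x|_v^2\ll V_v$. At the other places we use $|b|_v\le U_v$. By (E3), the number of possible $b$ is
$$\ll X^\varepsilon\Big(1+XH(x)^{-2}\prod_\Sigma V_v\Big).$$
By Lemma 4(b), each $b$ allows $O(X^\varepsilon)$ values of $c$.

There are $O(X^\varepsilon)$ choices for $(V_v)_{v\in\Sigma\cup\{\infty\}}$. The remaining $V_p$ are determined by their product, which is an integer at most $2X/\prod_\Sigma V_v$. Thus $P(x)\ll X^\varepsilon(X+X^2H(x)^{-2})$, which gives (9). Theorem A is proved. ∎

## 7. Set-up for Theorem B

From now on, implied constants are absolute unless subscripted, and $X$ is large in terms of $d$.

### 7.1. The constant

On $[0.40,0.415]$, the function $\Psi'(s)=s-s\log s$ increases from $0.766\ldots$ to $0.7799\ldots$ On $[0.83,0.86]$, the function $\Phi'(s)=-s\log s-(2-s)\log(1-s/2)$ decreases from $0.781\ldots$ to $0.770\ldots$

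So each $c\in[0.775,0.779]$ determines $\kappa$ and $\sigma$ in these intervals with $\Psi'(\kappa)=\Phi'(\sigma)=c$. The function $E(c)=\Phi(\sigma)-\Psi(\kappa)-c(\sigma-\kappa)$ has derivative $\kappa-\sigma<0$, and
$$E(0.775)\approx0.0008,\qquad E(0.779)\approx-0.0010.$$
Its unique zero is $c_*=0.7767\ldots$, and this gives the solution of (1). Note that $2\kappa<\sigma<1$.

Put $\lambda=(\sigma-\kappa)/2$ and, for $0<t<1$,
$$\mathcal L(t;\gamma,\theta)=1+\frac{\lambda\gamma^2-(t-\kappa)\gamma}{t}+\frac{\lambda(2-t)\theta^2}{(1-t)^2}-\frac{(\sigma-t)\theta}{1-t}.$$
Its minimum over $0\le\gamma\le1$ and $\theta\ge0$ is attained at
$$\gamma(t)=\frac{(t-\kappa)_+-(t-\sigma)_+}{2\lambda},\qquad\theta(t)=\frac{(\sigma-t)_+(1-t)}{2\lambda(2-t)}.$$
The minimum value is
$$M(t)=1-\frac{(t-\kappa)_+^2-(t-\sigma)_+^2}{4\lambda t}-\frac{(\sigma-t)_+^2}{4\lambda(2-t)}.$$

We have $\gamma(t)+\theta(t)\le1$. For $t\le\kappa$ this follows from $\theta\le\sigma/(4\lambda)\le1$. For $t\ge\kappa$ it follows from $\theta\le(\sigma-t)_+/(2\lambda)=1-\gamma$.

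For any $0<\kappa<\sigma<1$, direct integration gives
$$\int_0^1M(t)\,dt=\frac{\Phi(\sigma)-\Psi(\kappa)}{\sigma-\kappa}.$$
By (1), our $(\kappa,\sigma)$ is a critical point of this expression, with value $c_*$. Put
$$I_+=\int_0^1\frac{\theta}{1-t}\,dt,\qquad I_-=\int_0^1\frac\gamma t\,dt,\qquad I_2=\int_0^1\Big(\frac{\gamma^2}t+\frac{(2-t)\theta^2}{(1-t)^2}\Big)dt.$$
Differentiating the minimum under the integral sign, the partial derivatives in $\sigma$ and $\kappa$ are $\frac12I_2-I_+$ and $I_--\frac12I_2$. Both vanish, so $\lambda I_2+\kappa I_--\sigma I_+=0$. Therefore
$$I_2=2I_+=2I_-,\qquad c_*=\int_0^1M\,dt=\int_0^1\Big(1-\gamma-\theta+\frac\theta{1-t}\Big)dt.\tag{11}$$

### 7.2. Typical denominators

A pair $(f,g)$ has $2d-1$ free coefficients. Let $Q$ be the product of their denominators. Call a prime $p>d$ *simple* if $p$ divides $Q$ exactly once, and let $Q_1$ be the product of the simple primes. Call the denominators *typical* if $Q_1\ge X^{2d-1-1/d}$.

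If they are not typical, then
$$\operatorname{rad}Q\le d!\,(QQ_1)^{1/2}\ll_dX^{2d-1-1/(2d)}.$$
By (E1), this happens for a proportion $O_d(X^{-1/(3d)})$ of pairs. **We fix typical denominators from now on.**

The simple primes of each coefficient then have $\sum\log p\in[(1-1/d)L,\,L]$. All other places, including $\infty$, contribute at most $L/d$ in total to the heights of the coefficients. In particular,
$$h(f)+h(g)=(2d-1)L+O(L/d).\tag{12}$$

Call a simple prime *active* if it belongs to a coefficient of index $j\ge1$. For such $p$, put
$$k=d-j,\qquad t=t_p=j/d,\qquad r=p^{1/k},\qquad m_p=\frac{\log p}{d}.$$
For any fixed Lipschitz function $u$ on $[0,1]$, a Riemann sum estimate gives
$$\sum_{p\text{ active}}m_p\,u(t_p)=2L\int_0^1u\,dt+O_u(L/d).\tag{13}$$

Let $p$ be active. We describe the case where it belongs to $f$; the other case is symmetric. Put
$$\psi_p=\tfrac1d\log^+|f|_p+\log^+|z|_p.$$
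At all other places put $\psi_v=2\log^+|z|_v$. This is a semipositive adelic Green function for $2[\infty]$. Let $h_\psi$ be its height and $\ell_\psi$ its essential minimum.

At an active prime, (3) and $G_{f,p}=\frac1dG_{f,p}\circ f$ give $|G_{f,p}+G_{g,p}-\psi_p|\ll(\log p)/(dk)$. By (3), the corresponding errors at the other places total $O(L/d)$. Hence
$$\ell(f,g)=\ell_\psi+O\Big(\frac{L\log d}{d}\Big).\tag{14}$$

### 7.3. The trees

We work in the Berkovich line over $\mathbb C_p$, with the path metric given by logarithms of radii [BR]. Write $\zeta(a,\rho)$ for the point attached to a closed disc, and let $\zeta_0=\zeta(0,1)$. Let $(y|\zeta)$ be the length of $[\zeta_0,y]\cap[\zeta_0,\zeta]$. For $y\in\mathbb C_p$,
$$\log|\zeta-y|_p=\log^+|y|_p+\log^+|\zeta|_p-(y|\zeta).\tag{15}$$

Let $p$ be active for $f$. By the Newton polygon, $f$ has $j$ roots of size at most $p^{-1/j}$ and $k$ roots $\xi_1,\dots,\xi_k$ of size $r$. The $\xi_i$ are conjugate over $\mathbb Q_p$, since their valuation has denominator $k$. They are at mutual distance $r$, since a rescaling of $f$ reduces to $z^j(z^k+1)$ and $p\nmid k$. In particular,
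$$|f(y)|_p=r^{d-1}\min_i|y-\xi_i|_p\qquad\text{when }|y|_p=r.\tag{16}$$

Put $\zeta_-=\zeta(0,p^{-1/j})$ and $\zeta_i=\zeta(\xi_i,r^{1-d})$ for $1\le i\le k$. The set $|f|_p\le1$ is the union of the corresponding $k+1$ discs. Factoring $f$ gives
$$\log^+|f(y)|_p=j\log|\zeta_--y|_p+\sum_{i=1}^k\log|\zeta_i-y|_p.$$
By (15),
$$\psi_p(y)=2\log^+|y|_p+m_p-t\,(y|\zeta_-)-\frac1d\sum_{i=1}^k(y|\zeta_i).\tag{17}$$

Let $T_p$ be the tree consisting of three parts:

* the *lower segment* $T_p^-=[\zeta_0,\zeta_-]$, of length $m_p/t$;
* the *upper segment* $T_p^+=[\zeta_0,\zeta(0,r)]$, of length $m_p/(1-t)$;
* the union $T_p^b$ of the $k$ *branches* $[\zeta(0,r),\zeta_i]$, of equal lengths and total length $d^2m_p$.

Let $T$ be the disjoint union of the $T_p$ over the active primes. Its total length is $|T|\ll_dL$.

For $x\in\overline{\mathbb Q}$ and $\zeta\in T_p$, let $\phi_x(\zeta)$ be the proportion of conjugates $y$ of $x$ with $\zeta\in[\zeta_0,y]$. For $x\ne0$,
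$$\sum_p\int_{T_p^+}\phi_x\le h(x),\qquad\sum_p\int_{T_p^-}\phi_x\le h(1/x)=h(x).\tag{18}$$
For a subforest $S\subseteq T$, define
$$\Delta_S(x)=\int_S\phi_x^2-2h(x).$$

**Lemma 6.** *If $x$ and $x'$ are not conjugate, then $\int_S\phi_x\phi_{x'}\le h(x)+h(x')+\log2$. For every $x$, we have $\Delta_S(x)\le\log2+|T|/\deg x$.*

*Proof.* The integral over $S\cap T_p$ is the mean, over pairs of conjugates $(y,y')$, of the length of $S\cap[\zeta_0,y]\cap[\zeta_0,y']$. This length is at most $(y|y')$.

Apply the product formula to $\prod(y-y')$. At the primes use (15), and at infinity use $|y-y'|\le2\max(1,|y|)\max(1,|y'|)$. This shows that the means of $(y|y')$, summed over all primes, total at most $h(x)+h(x')+\log2$.

For $x'=x$, apply the same argument to the pairs with $y\ne y'$. The diagonal pairs contribute at most $|T|/\deg x$. ∎

## 8. The lower bound

**Proposition 7.** *For every pair with typical denominators, $\ell_\psi\ge2c_*L-O(L/d)$.*

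*Proof.* By Northcott's theorem, it suffices to consider $x\ne0$ of large degree. Lemma 6 then gives $2h(x)\ge\int_T\phi_x^2-1$.

Average (17) over the conjugates of $x$ and sum over all places. Split the resulting term $2h(x)$ as
$$2h(x)=\kappa h(x)+(2-\sigma)h(x)+\lambda\cdot2h(x).$$
Bound the first two pieces by (18) and the third by the preceding inequality. Writing $\phi=\phi_x$, we get
$$h_\psi(x)\ge-1+\sum_p\Big[m_p+\int_{T_p^-}\big(\lambda\phi^2-(t-\kappa)\phi\big)+\int_{T_p^+}\big(\lambda\phi^2+(1+t-\sigma)\phi\big)+\int_{T_p^b}\Big(\lambda\phi^2-\frac\phi d\Big)\Big].$$

Fix $p$. Let $\gamma'$ be the mean of $\phi$ on $T_p^-$, and let $\theta'/k$ be its mean on $T_p^b$. A path from $\zeta_0$ enters at most one branch, and must cross $T_p^+$ to do so. Hence $\phi\ge\theta'$ on $T_p^+$.

By convexity and $1+t-\sigma>0$, the bracket is at least $m_p\mathcal L(t;\gamma',\theta')\ge m_pM(t)$. Now apply (13) and (11). ∎

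## 9. The upper bound

Lemma 6 shows that $\Delta_T(x)$ is small when $x$ has large degree. The main point is that, for most pairs, a similar bound holds for *every* $x\neq0$. Let $T'$ be obtained from $T$ by deleting the branches at the primes with $t_p\ge\sigma$.

**Proposition 8.** *For all but a proportion $O_d(X^{-1/(3d^2)})$ of the choices of numerators,*
$$\Delta_{T'}(x)\le O(L/d)\qquad\text{for all }x\in\overline{\mathbb Q}^{\,\times}.$$

*Proof.* The numerator of a coefficient with denominator $q$ ranges over the integers in $[-X,X]$ coprime to $q$. There are $\gg_\varepsilon X^{1-\varepsilon}$ of these. We choose the numerators independently and uniformly, and reveal them one at a time. We first reveal those of $f$, in decreasing order of index down to index $1$, and then those of $g$ in the same order. At the same time we grow a forest that depends only on the revealed data.

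*Step 1: the growing forest.* Start with $S=\bigsqcup(T_p^-\cup T_p^+)$, which depends only on the denominators. By (18) and $\phi_x^2\le\phi_x$, we have $\Delta_S(x)\le0$ for all $x\ne0$.

We describe the steps for $f=z^d+\sum a_iz^i$; those for $g$ are identical. Put $f_m=z^d+\sum_{i\ge m}a_iz^i$. When $a_m$ is revealed, consider each active prime of $f$ whose index satisfies $m\le j<\sigma d$. At that prime, extend the forest along each branch to the point $\zeta(\xi_i,r^{m-d})$.

On $|y|_p=r$ we have $|f(y)-f_m(y)|_p\le r^{m-1}$. By (16), the union of the $k$ discs defining the new endpoints is
$$\{y:\ |y|_p=r,\ |f_m(y)|_p\le r^{m-1}\}.$$
So the new forest depends only on the revealed data. After fewer than $2d$ steps the forest is $T'$.

*Step 2: every step is small.* The Galois group of $\mathbb Q_p$ permutes the $k$ branches transitively and preserves the set of conjugates of $x$. So $\phi_x\le1/k$ in the interior of each branch.

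A step lengthens each branch by $(\log p)/k$ if $j>m$, and by $(k+1)(\log p)/k$ if $j=m$. The prime $p$ therefore increases $\Delta_S(x)$ by at most $(\log p)/k^2$ in the first case, and by at most $2(\log p)/k$ in the second. Since $k>(1-\sigma)d$, one step increases $\Delta_S(x)$ by at most $C_0L/d$ for every $x$, with $C_0$ absolute.

*Step 3: few points are critical.* Before a given step, call $x$ *critical* if $\Delta_S(x)>L/d$. By Lemma 6, critical points have degree $O_d(1)$.

For their conjugates $y$, the finite valuations of $y$ and of $y-\xi_i$ have denominators $O_d(1)$. So the path $[\zeta_0,y]$ leaves $T_p$ at one of $O_d(1)$ points. By (E1), there are $O_{d,\varepsilon}(X^\varepsilon)$ possibilities for the function $\phi_x|_S$.

If two non-conjugate critical points had the same function, Lemma 6 would give $\Delta_S(x)+\Delta_S(x')\le2\log2$. This is impossible for large $X$. So there are $O_{d,\varepsilon}(X^\varepsilon)$ critical points, and they are determined before the step is taken.

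*Step 4: critical points rarely gain.* Fix a critical $x$, and write the next coefficient as $a_m=u/q$. Suppose that a prime $p$ increases $\Delta_S(x)$ in this step. Then some conjugate $y$, with $|y|_p=r$, lies beyond an old endpoint in the direction of some $\xi_i$.

* If $j>m$, this means $|y-\xi_i|_p<r^{m+1-d}$. By (16), $|f_m(y)|_p<r^m$. Here $|q|_p=1$.
* If $j=m$, it means $|y-\xi_i|_p<r$. By (16), $|f_m(y)|_p<r^d=p\,r^m$. Here $|q|_p=1/p$.

In both cases,
$$\big|u+q\,f_{m+1}(y)/y^m\big|_p<1.$$
So $u$ lies in one of at most $\deg x$ residue classes modulo $p$, all determined before the step.

Suppose that the total increase exceeds $L/d^2$. Each prime contributes at most $2\log p$, so the product $s$ of the contributing primes exceeds $X^{1/(2d^2)}$. By (E1), the number of $u$ for which this happens is at most
$$\sum_{s\mid Q_1,\ s>X^{1/(2d^2)}}(\deg x)^{\omega(s)}\Big(\frac{2X}s+1\Big)\ll_{d,\varepsilon}X^{1-1/(2d^2)+\varepsilon}.$$
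Take a union bound over the critical points and the steps. With probability $1-O_d(X^{-1/(3d^2)})$, no critical point ever gains more than $L/d^2$ in one step.

*Step 5: conclusion.* In that event, fix any $x\ne0$. The quantity $\Delta_S(x)$ starts at or below $0$ and never decreases. If it ever exceeds $L/d$, then it is at most $(1+C_0)L/d$ at the first such moment. After that it gains at most $L/d^2$ per step. Hence $\Delta_{T'}(x)\le(3+C_0)L/d$. ∎

**Proposition 9.** *If the conclusion of Proposition 8 holds, then $\ell_\psi\le2c_*L+O(L/d)$.*

*Proof.* At an active prime, put $\gamma=\gamma(t_p)$ and $\theta=\theta(t_p)$, and define the probability measure
$$\mu_p=\gamma\,\delta_{\zeta_-}+(1-\gamma-\theta)\,\delta_{\zeta_0}+\frac\theta k\sum_{i=1}^k\delta_{\zeta_i}.$$
At the other primes take $\mu_p=\delta_{\zeta_0}$. At infinity take Haar measure on the unit circle.

Let $\phi_\mu$ be the function on $T$ equal to $\gamma$ on $T_p^-$, to $\theta$ on $T_p^+$, and to $\theta/k$ on $T_p^b$. It vanishes outside $T'$. Put $h(\mu)=\sum_v\int\log^+|z|_v\,d\mu_v$. By (13),
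$$h(\mu)=2LI_++O(L/d),\qquad\int_T\phi_\mu^2=2LI_2+O(L/d),\qquad\int_T\phi_0\phi_\mu=2LI_-+O(L/d).\tag{19}$$
Here $\phi_0$ is the function attached to $x=0$.

The function $\psi_p$ takes the values $0$, $m_p$ and $m_p/(1-t)$ at $\zeta_-$, $\zeta_0$ and $\zeta_i$ respectively. So (11) and (13) give
$$\sum_v\int\psi_v\,d\mu_v=2c_*L+O(L/d).\tag{20}$$

Let $F_x$ be the monic minimal polynomial of an algebraic number $x$. By (15) and Jensen's formula,
$$\frac1{\deg x}\sum_v\int\log|F_x|_v\,d\mu_v=h(x)+h(\mu)-\int_{T'}\phi_x\phi_\mu.$$
For $x=0$ this is $O(L/d)$, by (19) and $I_+=I_-$. For $x\ne0$, the inequality $2\phi_x\phi_\mu\le\phi_x^2+\phi_\mu^2$ shows that it is at least
$$-\tfrac12\Delta_{T'}(x)+\Big(h(\mu)-\tfrac12\int_T\phi_\mu^2\Big)\ge-O(L/d).$$
The last step uses Proposition 8, (19) and $I_2=2I_+$.

Nonzero constants contribute nothing, by the product formula. Factoring, we conclude that every nonzero $F\in\mathbb Q[z]$ satisfies
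$$\sum_v\int\log|F|_v\,d\mu_v\ge-O(L/d)\deg F.\tag{21}$$

Let $\tau<\ell_\psi$, and take $n$ and $F$ from (T3). Integrate the inequalities of (T3) against $\mu_v$, sum over $v$, and divide by $n$. By (20) and (21),
$$-O(L/d)\le2c_*L+O(L/d)-\tau.$$
Now let $\tau\to\ell_\psi$. ∎

**Proof of Theorem B.** By §7.2 and Propositions 7–9, we have $\ell_\psi=2c_*L+O(L/d)$ outside a proportion $O_d(X^{-1/(3d^2)})$ of pairs. Combining this with (12) and (14) gives the theorem, with $a=1/(3d^2)$. ∎
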